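\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Sn}{\mathsf{S}^{(n)}}
\newcommand{\Gn}{\mathsf{G}^{(n)}}
\newcommand{\Fn}{\mathsf{F}^{(n)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Route to the Cluster Statistics of Expansive Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Panagiotou and Ramzews on the coefficients of the generating series of expansive sets and multisets. The proof uses Cauchy's formula, two elementary estimates and dominated convergence. It covers sets and multisets at once, and it shows that the usual restriction on the exponents in the upper and lower bounds for the cluster weights is unnecessary. The laws of the largest and smallest clusters and the moments of the number of clusters follow quickly. We also prove the local limit theorem for the number of clusters, now locally uniformly for multisets as well.
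\end{abstract}

\tableofcontents

\section{Introduction \& Main Results}

\paragraph{Sets and Multisets}
Many combinatorial objects fall apart into \emph{clusters}: a permutation into cycles, a graph into components, an integer partition into parts. Let $c_k\ge0$ be the total weight of the clusters of size $k$. The generating series of clusters, of sets of clusters and of multisets of clusters are, see~\cite{FS},
\[
 C(x)=\sum_{k\ge1}c_kx^k,\qquad S(x)=e^{C(x)},\qquad
 G(x)=\prod_{k\ge1}(1-x^k)^{-c_k}=\exp\Big\{\sum_{j\ge1}C(x^j)/j\Big\}.
\]
An object of size $n$ with $N_k$ clusters of size $k$ satisfies $\sum_k kN_k=n$. The random set $\Sn$ and the random multiset $\Gn$ take such a value $(N_1,\dots,N_n)$ with the respective probabilities
\[
 \frac1{[x^n]S(x)}\prod_{k}\frac{c_k^{N_k}}{N_k!}
 \qquad\text{and}\qquad
 \frac1{[x^n]G(x)}\prod_{k}\binom{c_k+N_k-1}{N_k}.
\]
The weights need not be integers. For $\Fn\in\{\Sn,\Gn\}$ we write $\kappa(\Fn)$ for the number of clusters, and $\mathcal L(\Fn)$ and $\mathcal M(\Fn)$ for the largest and the smallest cluster size.

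Fix $0<\rho\le1$ throughout. The series $C$ is \emph{expansive} if $c_k=h(k)k^{\alpha-1}\rho^{-k}$ with $\alpha>0$ and a continuous, eventually positive, slowly varying function $h$. More generally, it is \emph{oscillating expansive} if there are $A_1,A_2>0$ and $0<\alpha_1\le\alpha_2$ with
\begin{equation}\label{eq:osc}
 A_1k^{\alpha_1-1}\le c_k\rho^k\le A_2k^{\alpha_2-1}\qquad\text{for all large }k.
\end{equation}

\paragraph{State of the art}
Under~\eqref{eq:osc} and the additional condition $\alpha_1>2\alpha_2/3$, the asymptotics of $[x^n]S(x)$ were found by Freiman and Granovsky~\cite{FG02} and those of $[x^n]G(x)$ by Granovsky and Stark~\cite{GS}. Panagiotou and Ramzews~\cite[Thm.~1.1]{PR} extended these formulas, under the same condition, to products of $S$ with powers of $C$ and of $G$ with factors $\sum_jj^pC(x^j)$. They went on to determine the behaviour of $\mathcal L$, $\mathcal M$ and $\kappa$. Earlier results on these statistics in special settings include~\cite{EL,EG,FG05,Mu,Ze}.

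The proof of the coefficient theorem in~\cite{PR} shows, first for sets and then for multisets, that each product is admissible in the sense of Hayman~\cite{Ha}. This means controlling three derivatives of the logarithm of the product. The tools are lower bounds for the factors off the real axis, several H\"older inequalities, Karamata's theorem, an Euler--Maclaurin analysis with three regimes, and the trigonometric estimate of~\cite{FG02}. Hayman's theorem then delivers the coefficients. The largest cluster requires a further inclusion/exclusion argument.

\paragraph{Our contribution}
We prove the coefficient theorem without these tools, and for all $0<\alpha_1\le\alpha_2$. Write $S$ or $G$ as $e^{f}$ and let $r=\rho e^{-\chi}$. The proof rests on one fact: if a series $W$ has non-negative coefficients bounded by $\rho^{-k}$ times a polynomial in $k$, then
\[
 rW'(r)\le 2\chi^{-1-\delta}\,W(r)\qquad\text{for any fixed $\delta>0$ and small $\chi$,}
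\]
\emph{whatever the degree of the polynomial}. This helps in three ways.
\begin{itemize}
\item Applied to $\sum k^2f_kx^k$, it bounds the cubic term of the saddle-point expansion by the quadratic one. Estimating these two terms separately is what produces the ratio $2/3$.
\item Applied to the product of the additional factors, it shows that this product is essentially constant on the arc that matters. Its logarithm is never taken.
\item Since the degree is irrelevant, a trivial bound shows that $\ln G$ satisfies the same hypothesis as $C$. Multisets therefore need no saddle-point analysis of their own.
\end{itemize}

Several ingredients are known. Passing from a central to a local limit theorem through $L^1$-convergence of characteristic functions is classical, and B\'aez-Duarte~\cite{BD} used it for partitions. A recent instance is~\cite{FM}, where the outer arc is controlled by a single block of part sizes, following~\cite{TWL}. We do the same. Viewing a multiset as a set with modified weights is discussed in~\cite[Remark~1]{GS} and is used in~\cite{CFFM} to verify Hayman's conditions. Bounding third moments by second moments is the standard way to check Lyapunov's condition for bounded summands, and a variant underlies the local limit theorem in~\cite{DM}. What we add is their combination through the inequality above. To our knowledge the coefficient theorem has not been proved before without the restriction $\alpha_1>2\alpha_2/3$.

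\paragraph{Plan of the paper}
The results are stated in Section~\ref{sec:results}. The whole proof of the main one, Theorem~\ref{thm:main}, consists of Sections~\ref{sec:estimates}, \ref{sec:saddle} and~\ref{sec:coeff}, and it quotes no outside result. The other parts of Sections~\ref{sec:prelim} and~\ref{sec:proofs} serve only to derive the remaining theorems and corollaries of~\cite[Sec.~1.1]{PR}.

\subsection{Main Results}\label{sec:results}

For $p\in\Z$ put
\[
 B_p(x):=\sum_{j\ge1}j^pC(x^j),\qquad\text{so that}\qquad G=e^{B_{-1}}.
\]
Let $z_n,q_n\in(0,\rho)$ be defined by $z_nC'(z_n)=n$ and $q_nB_{-1}'(q_n)=\sum_{j\ge1}q_n^jC'(q_n^j)=n$. Under~\eqref{eq:osc} both $xC'(x)$ and $xB_{-1}'(x)$ increase from $0$ to $\infty$ on $[0,\rho)$, so $z_n$ and $q_n$ exist, are unique and tend to $\rho$.

\paragraph{Coefficient Extraction and Counting}
For $\alpha_1>2\alpha_2/3$ the following is~\cite[Thm.~1.1]{PR}.

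\begin{theorem}\label{thm:main}
Let $C$ be oscillating expansive and fix $\ell,p_1,\dots,p_\ell\in\N_0$. Then, as $n\to\infty$,
\begin{align}
 [x^n]S(x)C(x)^\ell&\sim\frac{S(z_n)C(z_n)^\ell}{\sqrt{2\pi C''(z_n)}}\,z_n^{-n-1},\label{eq:main1}\\
 [x^n]G(x)\prod_{i=1}^\ell B_{p_i}(x)&\sim\exp\Big\{\sum_{j\ge2}\frac{C(\rho^j)}j\Big\}\frac{S(z_n)C(z_n)^\ell}{\sqrt{2\pi C''(z_n)}}\,z_n^{-n-1}&&\text{if }\rho<1,\label{eq:main2}\\
 [x^n]G(x)\prod_{i=1}^\ell B_{p_i}(x)&\sim\frac{G(q_n)\prod_{i=1}^\ell B_{p_i}(q_n)}{\sqrt{2\pi\sum_{j\ge1}jq_n^{2j}C''(q_n^j)}}\,q_n^{-n}&&\text{if }\rho=1.\label{eq:main3}
\end{align}
\end{theorem}

From now on let $r_n:=q_n$ for multisets with $\rho=1$, and $r_n:=z_n$ in all other cases.

\paragraph{The Distribution of the Largest and Smallest Clusters}
Both extremes are governed by the probability that some set $I\subseteq\N$ of sizes is avoided. Put
\[
 g_I(x):=\sum_{k\in I}c_kx^k\quad\text{for sets},\qquad
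 g_I(x):=\sum_{k\in I}c_k\sum_{j\ge1}x^{jk}/j\quad\text{for multisets}.
\]
The next result says that this probability can be computed as if the cluster counts were independent, in the spirit of~\cite{Fr,AT}. It replaces the inclusion/exclusion argument.

\begin{theorem}\label{thm:avoid}
Let $C$ be oscillating expansive. Then, uniformly in $I\subseteq\N$,
\[
 \Pr\big[\Fn\text{ has no cluster with size in }I\big]=e^{-g_I(r_n)}+o(1).
\]
\end{theorem}

Choosing intervals for $I$ gives~\cite[Thm.~1.2 and Cor.~1.4]{PR}.

\begin{corollary}\label{cor:largest}
Let $C$ be expansive, write $r_n=\rho e^{-\beta_n}$ and set
\[
 X_n:=\frac{C(r_n)(\ln C(r_n))^{\alpha-1}}{\Gamma(\alpha)}\cdot\frac{h(\beta_n^{-1}\ln C(r_n))}{h(\beta_n^{-1})}.
\]
Then $\Pr[\mathcal L(\Fn)\le\beta_n^{-1}(\ln X_n+t)]\to e^{-e^{-t}}$ for every $t\in\R$.
\end{corollary}

\begin{corollary}\label{cor:smallest}
Let $C$ be oscillating expansive. Then $\Pr[\mathcal M(\Fn)>s]\to\exp\{-g_{\{1,\dots,s\}}(\rho)\}$ for every $s\in\N$, where $e^{-\infty}=0$. If $s_n\to\infty$, then $\Pr[\mathcal M(\Fn)>s_n]\to0$.
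\end{corollary}

\paragraph{The Cluster Distribution}
The moments of $\kappa$ can be read off from Theorem~\ref{thm:main}. The next statement contains~\cite[Cor.~1.5]{PR}.

\begin{corollary}\label{cor:moments}
Let $C$ be oscillating expansive and $\ell\in\N$. For sets, and for multisets with $\rho<1$, we have $\E[\kappa(\Fn)^\ell]\sim C(z_n)^\ell$. If $\rho=1$, then
\[
 \E[\kappa(\Gn)^\ell]\sim\sum_{\mathcal P}\prod_{V\in\mathcal P}B_{|V|-1}(q_n),
\]
where $\mathcal P$ runs over the partitions of the set $\{1,\dots,\ell\}$.
\end{corollary}

The last two results are~\cite[Thms.~1.6 and~1.7]{PR}. There the multiset case of the first one is obtained for fixed $t$ only. The uniform version also implies a central limit theorem.

\begin{theorem}\label{thm:llt}
Let $C$ be expansive. For sets, and for multisets with $\rho<1$, uniformly for $t$ in bounded sets,
\[
 \Pr\Big[\kappa(\Fn)=\Big\lfloor C(z_n)+t\sqrt{C(z_n)/(\alpha+1)}\Big\rfloor\Big]\sim\frac{e^{-t^2/2}}{\sqrt{2\pi C(z_n)/(\alpha+1)}}.
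\]
\end{theorem}

\begin{theorem}\label{thm:biv}
Let $C$ be expansive, let $N\to\infty$ and $n/N\to\infty$, and let $x_n\in(0,\rho)$ solve $x_nC'(x_n)/C(x_n)=n/N$. Then
\[
 [x^ny^N]e^{yC(x)}\sim\frac1{N!}\cdot\frac{C(x_n)^N\,x_n^{-n}}{\sqrt{2\pi Nx_n^2C''(x_n)/((\alpha+1)C(x_n))}}.
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates for Power Series}\label{sec:estimates}

Call $W(x)=\sum_{k\ge0}w_kx^k$ \emph{tame} if all $w_k\ge0$ and $w_k\rho^k=O(k^b)$ as $k\to\infty$ for some $b\in\N$. Products of tame series are tame, since the convolution of two polynomially bounded sequences is polynomially bounded.

\begin{lemma}\label{lem:closure}
If $C$ is oscillating expansive, then so is every $B_p$. If $\rho<1$, then $B_p-C$ converges in the larger disc $|x|<\sqrt\rho$.
\end{lemma}
\begin{proof}
We have $[x^m]B_p(x)=\sum_{jk=m}j^pc_k$. Since $\rho\le1$, this gives
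\[
 c_m\rho^m\le\rho^m[x^m]B_p(x)\le m^{|p|}\sum_{k\le m}c_k\rho^k,
\]
which proves the first claim. For the second, note that $C(x^j)\le x^{j-2}C(x^2)$ for $j\ge2$ and $0<x<\sqrt\rho$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $W\ne0$ be tame and fix $\delta>0$. Put $r=\rho e^{-\chi}$ and $L=\chi^{-1-\delta}$. Then, as $\chi\downarrow0$,
\[
 W(r)=O(\chi^{-b-1}),\qquad\sum_{k>L}kw_kr^k=o(1),\qquad\text{and eventually}\quad rW'(r)\le2L\,W(r).
\]
\end{lemma}
\begin{proof}
The first claim follows from $\sum_kk^be^{-\chi k}=O(\chi^{-b-1})$. For $k>L$ we have $e^{-\chi k}\le e^{-\chi L/2}e^{-\chi k/2}$, so the sum in the second claim is $O(e^{-\chi^{-\delta}/2}\chi^{-b-2})=o(1)$. Hence $rW'(r)\le LW(r)+o(1)$, and the third claim follows because $W(r)$ stays bounded away from $0$.
\end{proof}

\begin{lemma}\label{lem:block}
For all integers $M\ge2$, all $|\theta|\le\pi$ and all $\omega\in\R$,
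\[
 \sum_{M<k\le2M}\big(1-\cos(k\theta+\omega)\big)\ge\frac M{80}\min\{1,M^2\theta^2\}.
\]
\end{lemma}
\begin{proof}
Let $D=M^{-1}|\sum_{M<k\le2M}e^{\iu k\theta}|\le1$. The left-hand side is at least $M(1-D)\ge M(1-D^2)/2$. If $|\theta|\ge\pi/M$, then summing the geometric series gives $D\le1/(M\sin\frac{\pi}{2M})\le1/\sqrt2$. If $|\theta|\le\pi/M$, then the bound $1-\cos y\ge2y^2/\pi^2$ for $|y|\le\pi$ gives
\[
 1-D^2=\frac1{M^2}\sum_{M<j,k\le2M}\big(1-\cos((j-k)\theta)\big)\ge\frac{2\theta^2}{\pi^2}\cdot\frac{M^2-1}6\ge\frac{M^2\theta^2}{40}.\qedhere
\]
\end{proof}

\subsection{Standard Facts for the Expansive Case}

Three textbook facts are used for Corollary~\ref{cor:largest} and Theorems~\ref{thm:llt} and~\ref{thm:biv}, and nowhere else. Let $h$ be slowly varying. Potter's bounds~\cite[Thm.~1.5.6]{BGT} state that for every $\varepsilon>0$
\begin{equation}\label{eq:potter}
 |\ln(h(y)/h(x))|\le\varepsilon+\varepsilon|\ln(y/x)|\qquad\text{for all sufficiently large }x,y.
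\end{equation}
In particular, expansive series are oscillating expansive. Karamata's theorem~\cite[Prop.~1.5.8 and Thm.~1.7.1]{BGT} states that for $\gamma>0$
\begin{equation}\label{eq:karamata}
 \sum_{k\ge1}h(k)k^{\gamma-1}e^{-\chi k}\sim\Gamma(\gamma)h(1/\chi)\chi^{-\gamma}\qquad\text{as }\chi\downarrow0.
\end{equation}
The Hausdorff--Young inequality~\cite[Ch.~IV.2]{Ka} states that for $d\ge2$ and an absolutely summable sequence $(a_k)$
\begin{equation}\label{eq:HY}
 \frac1{2\pi}\int_{-\pi}^\pi\Big|\sum_ka_ke^{\iu k\theta}\Big|^d\,d\theta\le\Big(\sum_k|a_k|^{d/(d-1)}\Big)^{d-1}.
\end{equation}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the Saddle-Point Formula}\label{sec:saddle}

All three parts of Theorem~\ref{thm:main}, and Theorem~\ref{thm:avoid}, come from the following lemma.

\begin{lemma}\label{lem:key}
Let $f(x)=\sum_{k\ge1}f_kx^k$ be oscillating expansive, let $r=r(n)\in(0,\rho)$ satisfy $rf'(r)=n+O(1)$, and put $\sigma^2=\sum_kk^2f_kr^k$. Let $W$ be analytic in $|x|<\rho$, possibly depending on $n$, with $W(r)>0$ and
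\begin{equation}\label{eq:flat}
 \max_{|x|=r}|xW'(x)|=o\big(\sigma W(r)\big).
\end{equation}
Then, as $n\to\infty$,
\[
 [x^n]e^{f(x)}W(x)\sim\frac{e^{f(r)}W(r)}{\sqrt{2\pi}\,\sigma}\,r^{-n}.
\]
Every fixed tame series $W\ne0$ satisfies~\eqref{eq:flat}.
\end{lemma}

\begin{proof}
Write $r=\rho e^{-\chi}$. Since $rf'(r)\to\infty$, we have $\chi\to0$. Let $a>0$ be the exponent $\alpha_1$ in~\eqref{eq:osc} for $f$, and set
\[
 M=\lceil1/\chi\rceil,\qquad L=\chi^{-1-a/4}.
\]
For $M<k\le2M$ we have $f_kr^k\ge A_1k^{a-1}e^{-\chi k}=\Omega(\chi^{1-a})$. Keeping only these terms in $\sigma^2$ shows that
\begin{equation}\label{eq:sigma}
 \sigma^2=\Omega(\chi^{-2-a}),\qquad\text{and so}\qquad L=o(\sigma).
\end{equation}
For a fixed tame $W\neq0$ and $|x|=r$, Lemma~\ref{lem:cut} gives $|xW'(x)|\le rW'(r)\le2LW(r)$. This proves the last assertion. The same lemma, applied to the tame series $\sum_kk^2f_kx^k$, shows that $\sigma$ is at most a fixed power of $1/\chi$ and that $\sum_kk^3f_kr^k\le2L\sigma^2$.

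Now consider
\[
 \psi(\theta):=f(re^{\iu\theta})-f(r)-\iu\theta rf'(r)=\sum_{k\ge1}f_kr^k\big(e^{\iu k\theta}-1-\iu k\theta\big).
\]
Since $|e^{\iu y}-1-\iu y+y^2/2|\le|y|^3/6$ for real $y$, we have
\begin{equation}\label{eq:near}
 \Big|\psi(\theta)+\frac{\sigma^2\theta^2}2\Big|\le\frac{|\theta|^3}6\sum_{k\ge1}k^3f_kr^k\le L|\theta|\cdot\frac{\sigma^2\theta^2}3.
\end{equation}
For $1/L\le|\theta|\le\pi$ we have $M|\theta|\ge\chi^{a/4}$, so Lemma~\ref{lem:block} gives, uniformly in this range,
\begin{equation}\label{eq:far}
 -\operatorname{Re}\psi(\theta)\ge\sum_{M<k\le2M}f_kr^k(1-\cos k\theta)=\Omega\big(\chi^{1-a}\cdot M\chi^{a/2}\big)=\Omega(\chi^{-a/2}).
\end{equation}
Cauchy's formula on the circle $x=re^{\iu u/\sigma}$ reads
\[
 \frac{\sigma r^n}{e^{f(r)}W(r)}\,[x^n]e^{f(x)}W(x)
 =\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{\psi(u/\sigma)}\cdot e^{\iu u(rf'(r)-n)/\sigma}\cdot\frac{W(re^{\iu u/\sigma})}{W(r)}\,du.
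\]
The second factor of the integrand has modulus $1$ and tends to $1$ for fixed $u$. By~\eqref{eq:flat}, the third factor differs from $1$ by at most $o(1)\cdot|u|$, uniformly in $u$.

By~\eqref{eq:far}, the range $|u|>\sigma/L$ contributes $O(\sigma^2)\exp\{-\Omega(\chi^{-a/2})\}=o(1)$. On the range $|u|\le\sigma/L$, \eqref{eq:near} bounds the modulus of the integrand by $(1+|u|)e^{-u^2/6}$ for large $n$. Since $L=o(\sigma)$, this range exhausts $\R$, and~\eqref{eq:near} shows that the integrand tends to $e^{-u^2/2}$ for fixed $u$. By dominated convergence the right-hand side tends to $\frac1{2\pi}\int_\R e^{-u^2/2}du=1/\sqrt{2\pi}$.
\end{proof}

\subsection{Proof of the Main Results}

\subsubsection{Proofs for Coefficient Extraction and Counting}\label{sec:coeff}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Lemma~\ref{lem:key} with $r=r_n=\rho e^{-\chi}$ and
\[
 (f,W)=(C,\,C^\ell)\quad\text{for sets},\qquad (f,W)=\Big(B_{-1},\,\prod_{i=1}^\ell B_{p_i}\Big)\quad\text{for multisets}.
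\]
By Lemma~\ref{lem:closure}, $f$ is oscillating expansive and $W$ is tame.

In the cases~\eqref{eq:main1} and~\eqref{eq:main3} we have $rf'(r)=n$, so the lemma applies. Here $\sigma^2=\sum_{j,k}jk^2c_kr^{jk}$, where $j=1$ for sets and $j$ runs over $\N$ for multisets. For every fixed $K$, splitting at $k=K$ and using~\eqref{eq:sigma} gives
\[
 0\le\sigma^2-\sum_jjr^{2j}C''(r^j)=\sum_{j,k}jkc_kr^{jk}\le\frac{\sigma^2}K+\sum_{k\le K}kc_k\sum_{j\ge1}je^{-\chi j}=\frac{\sigma^2}K+O(\chi^{-2})=\frac{\sigma^2}K+o(\sigma^2).
\]
Thus $\sigma^2\sim\sum_jjr^{2j}C''(r^j)$, which yields~\eqref{eq:main1} and~\eqref{eq:main3}.

In the case~\eqref{eq:main2}, Lemma~\ref{lem:closure} shows that each $B_p-C$ and its derivatives are continuous on $[0,\rho]$. Hence $z_nf'(z_n)=n+O(1)$ and Lemma~\ref{lem:key} applies again. For the same reason $\sigma^2$ differs from its value in the set case by $O(1)$, we have $B_{p_i}(z_n)=C(z_n)+O(1)\sim C(z_n)$, and $G(z_n)/S(z_n)\to\exp\{\sum_{j\ge2}C(\rho^j)/j\}$. This yields~\eqref{eq:main2}.
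\end{proof}

\subsubsection{Proofs for the Distribution of the Largest and Smallest Clusters}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Keep $f$ and $r$ from the previous proof, and $\sigma$ and $L$ from Lemma~\ref{lem:key} and its proof. Take any sequence $I=I_n$ and write $g=g_I$. The probability in question is $P_n=[x^n]e^{f-g}/[x^n]e^f$. Both $g$ and $f-g$ have non-negative coefficients, so Lemma~\ref{lem:cut} gives
\[
 rg'(r)\le Lg(r)+\sum_{k>L}kf_kr^k=Lg(r)+o(1).
\]
Fix $K>0$, let $\tau\in(0,1]$ be maximal with $\tau g(r)\le K$, and put $W=e^{-\tau g}$. For $|x|=r$,
\[
 |xW'(x)|/W(r)\le e^{2K}\tau rg'(r)\le e^{2K}(KL+o(1))=o(\sigma).
\]
Lemma~\ref{lem:key} therefore gives $Q_n:=[x^n]e^{f-\tau g}/[x^n]e^f=e^{-\tau g(r)}+o(1)$. If $\tau=1$, then $P_n=Q_n$. If $\tau<1$, then $e^{-g(r)}\le e^{-K}$, and $P_n\le Q_n=e^{-K}+o(1)$ because $e^{f-\tau g}=e^{f-g}e^{(1-\tau)g}$ dominates $e^{f-g}$ coefficientwise. Hence $\limsup|P_n-e^{-g(r)}|\le e^{-K}$, and $K$ is arbitrary.
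\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:largest}]
We drop the index $n$ and put $s=\beta^{-1}(\ln X+t)$. By Theorem~\ref{thm:avoid} it suffices to show that $g_I(r)\to e^{-t}$ for $I=\{k:k>s\}$. Since $C(r)\to\infty$, \eqref{eq:potter} gives $\beta s\sim\ln C(r)\to\infty$, and then $h(s)\sim h(\beta^{-1}\ln C(r))$. It also gives, uniformly in $k>s$,
\[
 \Big|\ln\frac{h(k)k^{\alpha-1}}{h(s)s^{\alpha-1}}\Big|\le o(1)+(\alpha+2)\frac{k-s}s=o(1)+o(\beta)\cdot(k-s).
\]
Comparison with geometric series from above and below, followed by~\eqref{eq:karamata}, yields
\[
 \sum_{k>s}c_kr^k\sim\frac{h(s)s^{\alpha-1}e^{-\beta s}}\beta
 \sim\frac{h(\beta^{-1}\ln C(r))(\ln C(r))^{\alpha-1}}{\beta^\alpha X}\,e^{-t}
 =\frac{\Gamma(\alpha)h(1/\beta)\beta^{-\alpha}}{C(r)}\,e^{-t}\to e^{-t}.
\]
This settles the set case. For multisets it remains to note that $r^s\le e^{-\beta s}\to0$, so $\sum_{j\ge1}r^{jk}/j\sim r^k$ uniformly in $k>s$.
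\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smallest}]
Apply Theorem~\ref{thm:avoid} with $I=\{1,\dots,s\}$. By monotone convergence $g_I(r_n)\to g_I(\rho)$. The second claim follows from the first, since $g_I(\rho)\ge\sum_{k\le s}c_k\rho^k\to\infty$ as $s\to\infty$.
\end{proof}

\subsubsection{Proofs for the Cluster Distribution}

Marking each cluster with a variable $y$ turns $S$ and $G$ into $S(x,y)=e^{yC(x)}$ and $G(x,y)=\exp\{\sum_{j\ge1}y^jC(x^j)/j\}$.

\begin{proof}[Proof of Corollary~\ref{cor:moments}]
The $m$-th derivative of $u\mapsto\ln G(x,e^u)$ at $u=0$ is $B_{m-1}(x)$. By the chain rule,
\[
 \E[\kappa(\Gn)^\ell]\cdot[x^n]G(x)=[x^n]\frac{\partial^\ell}{\partial u^\ell}G(x,e^u)\Big|_{u=0}=\sum_{\mathcal P}[x^n]G(x)\prod_{V\in\mathcal P}B_{|V|-1}(x).
\]
For sets the same holds with $S$ in place of $G$ and $C$ in place of every $B_p$. Apply Theorem~\ref{thm:main} to each term. In the cases~\eqref{eq:main1} and~\eqref{eq:main2} the moment is $\sim\sum_{\mathcal P}C(z_n)^{|\mathcal P|}\sim C(z_n)^\ell$, and~\eqref{eq:main3} gives the remaining formula.
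\end{proof}

For the last two theorems let $C$ be expansive and $r=\rho e^{-\chi}$. Let $Y$ have the distribution $\Pr[Y=k]=c_kr^k/C(r)$, with mean $\mu=rC'(r)/C(r)$, and let $T_N$ be a sum of $N$ independent copies of $Y$. Then
\begin{equation}\label{eq:iid}
 [x^my^N]S(x,y)=\frac{C(r)^N}{N!}\,r^{-m}\Pr[T_N=m].
\end{equation}
By~\eqref{eq:karamata}, for every $j\in\N$,
\begin{equation}\label{eq:Ymom}
 \E[(\chi Y)^j]\to\alpha(\alpha+1)\cdots(\alpha+j-1)\qquad\text{as }\chi\to0.
\end{equation}
A version of the next lemma is imported in~\cite{PR} from~\cite{PR2}. We prove it directly from Lemma~\ref{lem:block}.

\begin{lemma}\label{lem:iid}
If $\chi\to0$ and $N\to\infty$, at arbitrary rates, then uniformly in $m\in\Z$
\[
 \Pr[T_N=m]=\frac\chi{\sqrt{2\pi\alpha N}}\Big(\exp\Big\{-\frac{\chi^2(m-N\mu)^2}{2\alpha N}\Big\}+o(1)\Big).
\]
\end{lemma}
\begin{proof}
Let $\phi(\theta)=\E[e^{\iu\theta(Y-\mu)}]$. By Fourier inversion it suffices to show that $\phi(u\chi/\sqrt N)^N$, restricted to $|u|\le\pi\sqrt N/\chi$, tends to $e^{-\alpha u^2/2}$ in $L^1(\R)$. By~\eqref{eq:Ymom}, the variance of $\chi Y$ tends to $\alpha$ and its third moment is bounded, so Taylor's formula gives pointwise convergence.

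Let $M=\lceil1/\chi\rceil$. By~\eqref{eq:potter} and~\eqref{eq:karamata} we have $\Pr[Y=k]=\Omega(\chi)$ for $M<k\le2M$. For a suitable $\omega=\omega(\theta)$ and a constant $c>0$, Lemma~\ref{lem:block} thus gives
\[
 1-|\phi(\theta)|=\E[1-\cos(Y\theta+\omega)]\ge c\min\{1,\theta^2/\chi^2\},\qquad|\theta|\le\pi.
\]
On $|u|\le\sqrt N$ this provides the majorant $e^{-cu^2}$. For the remaining range fix $d>\max\{2,1/\alpha\}$ and put $d'=d/(d-1)$. Then $(\alpha-1)d'>-1$, so~\eqref{eq:karamata}, applied to $h^{d'}$ and to $h$, gives $\sum_k\Pr[Y=k]^{d'}=O(\chi^{d'-1})$. By~\eqref{eq:HY} we get $\int_{-\pi}^\pi|\phi|^d=O(\chi)$. The range $|u|>\sqrt N$ therefore contributes at most
\[
 \frac{\sqrt N}\chi\,e^{-c(N-d)}\int_{-\pi}^\pi|\phi(\theta)|^d\,d\theta=O\big(\sqrt Ne^{-cN}\big)=o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:biv}]
Take $r=x_n$. Then $N\mu=n$, and $\chi\to0$ because $\mu\to\infty$. Insert Lemma~\ref{lem:iid} into~\eqref{eq:iid}, and note that $\alpha/\chi^2\sim r^2C''(r)/((\alpha+1)C(r))$ by~\eqref{eq:Ymom}.
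\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
Take $r=z_n$ and $\Lambda=C(r)$, so that $\Lambda\mu=n$. Let $t=t_n$ be any bounded sequence and $N=\lfloor\Lambda+t\sqrt{\Lambda/(\alpha+1)}\rfloor$. By~\eqref{eq:iid},
\[
 P(m,k):=\frac{r^m[x^my^k]S(x,y)}{S(r)}=\frac{e^{-\Lambda}\Lambda^k}{k!}\Pr[T_k=m],
\]
and we set $P(m,k)=0$ if an argument is negative. For fixed $i,j\in\N_0$, Stirling's formula, Lemma~\ref{lem:iid} and $\chi\mu\to\alpha$ give
\begin{equation}\label{eq:P}
 P(n-i,N-j)\sim\frac{e^{-t^2/(2(\alpha+1))}}{\sqrt{2\pi\Lambda}}\cdot\frac{\chi\,e^{-\alpha t^2/(2(\alpha+1))}}{\sqrt{2\pi\alpha\Lambda}}=\frac{\chi\,e^{-t^2/2}}{2\pi\sqrt\alpha\,\Lambda}.
\end{equation}
By~\eqref{eq:main1} and~\eqref{eq:Ymom} we have $r^n[x^n]S(x)/S(r)\sim\chi/\sqrt{2\pi\alpha(\alpha+1)\Lambda}$. Dividing $P(n,N)$ by this proves the set case.

Now let $\rho<1$. Then $G(x,y)=S(x,y)R(x,y)$, where $R(x,y)=\sum_{i,j}R_{ij}x^iy^j$ has non-negative coefficients and $R(\rho,1)=\exp\{\sum_{j\ge2}C(\rho^j)/j\}<\infty$. We claim that $P(m,k)=O(\chi/\Lambda)$ uniformly in $m$ and $k$. For $k\ge\Lambda/2$ this follows from Lemma~\ref{lem:iid} and $e^{-\Lambda}\Lambda^k/k!=O(\Lambda^{-1/2})$. For $k<\Lambda/2$ it follows from $e^{-\Lambda}\Lambda^k/k!\le e^{-\Omega(\Lambda)}$, since $\Lambda\ge\chi^{-\alpha/2}$ for large $n$. Dominated convergence and~\eqref{eq:P} now give
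\[
 \frac{r^n[x^ny^N]G(x,y)}{S(r)}=\sum_{i,j}R_{ij}r^iP(n-i,N-j)\sim R(\rho,1)P(n,N).
\]
Theorem~\ref{thm:main} gives $[x^n]G(x)\sim R(\rho,1)[x^n]S(x)$. Hence $\Pr[\kappa(\Gn)=N]\sim\Pr[\kappa(\Sn)=N]$.
\end{proof}

\end{document}
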